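\documentclass[11pt, letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\nc}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_3}
\newcommand{\Lk}{\mathcal{L}}
\newcommand{\R}{\mathcal{R}}

\title{Dehn filling along high powers does not preserve\\ local relative quasiconvexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a finitely generated relatively hyperbolic group $G$, all of whose finitely generated subgroups are relatively quasiconvex, and a loxodromic element $g\in G$ such that $G/\nc{g^n}$ fails to have this property for every $n\geqslant 4$. Thus the power theorems of McCammond--Wise and Mart\'inez-Pedroza--Wise do not extend from free products to general relatively hyperbolic groups. We also obtain locally quasiconvex hyperbolic groups for which the same failure occurs over an exponentially long range of exponents.
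\end{abstract}

\section{Introduction}

\paragraph{1.1 Locally quasiconvex groups.}
A hyperbolic group is \textit{locally quasiconvex} if each of its finitely generated subgroups is quasiconvex. This is a strong form of tameness: every finitely generated subgroup is then finitely presented and has solvable membership problem, and any two such subgroups have finitely generated intersection. The following relative version is taken from \cite[Definition 1.4]{Mar}.

\begin{definition}
A relatively hyperbolic group is \textit{locally relatively quasiconvex} if each of its finitely generated subgroups is relatively quasiconvex.
\end{definition}

\begin{example}
Free groups of finite rank and closed hyperbolic surface groups are locally quasiconvex. A free product $A\ast B$ of countable groups is locally relatively quasiconvex with respect to $\{A,B\}$.
\end{example}

\begin{example}
The fundamental group of a closed hyperbolic $3$-manifold that fibers over the circle is not locally quasiconvex, since the fiber subgroup is distorted.
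\end{example}

\paragraph{1.2 Quotients by high powers.}
Let $G$ be a relatively hyperbolic group. An element $g\in G$ is \textit{loxodromic} if it has infinite order and is not conjugate into a peripheral subgroup. For sufficiently divisible $n$, the quotient $G/\nc{g^n}$ is a deep Dehn filling along the maximal virtually cyclic subgroup containing $g$, and it is again relatively hyperbolic \cite{Osi07,GM,DGO}. In the two basic cases, local quasiconvexity survives in these quotients.

\begin{theorem}[{McCammond--Wise \cite[Theorem 13.7]{McW05}; see also \cite{HW}}]\label{thm.McW}
Let $F$ be a free group of finite rank and let $g\in F\setminus\{1\}$. Then $F/\nc{g^n}$ is locally quasiconvex for all sufficiently large $n$.
\end{theorem}

\begin{theorem}[Mart\'inez-Pedroza--Wise \cite{MW11a}]\label{thm.MW}
Let $A,B$ be countable groups and let $g\in A\ast B$ be cyclically reduced of length at least $2$. If $n$ exceeds a bound depending only on the length of $g$, then $(A\ast B)/\nc{g^n}$ is hyperbolic relative to $\{A,B\}$ and is locally relatively quasiconvex.
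\end{theorem}

\paragraph{1.3 Motivation: a question on finitely generated subgroups.}
For general relatively hyperbolic groups, the known results treat one subgroup at a time. A given relatively quasiconvex subgroup has relatively quasiconvex image in suitable deep fillings \cite{AGM,MM}, but the required depth depends on the subgroup. In Theorems \ref{thm.McW} and \ref{thm.MW}, a single exponent serves all finitely generated subgroups. These theorems lead to the following question.

\begin{question}\label{question}
Let $G$ be a finitely generated, locally relatively quasiconvex group and let $g\in G$ be loxodromic. Is $G/\nc{g^n}$ locally relatively quasiconvex for all sufficiently large, or at least all sufficiently divisible, $n$?
\end{question}

We show that the answer to both forms of the question is negative. Our counterexample is not a hyperbolic group. We do not settle Question \ref{question} for hyperbolic $G$; in that case we obtain only a lower bound on the exponent.

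\section{Main results}

\paragraph{2.1 A counterexample.}
Write $a_j=t^jat^{-j}$. For $m\in\{1,2,\dots\}\cup\{\infty\}$, let
$$P_m=\langle a,t\mid a^3,\ [a,a_j]\ \ (j\in\Z,\ 1\leqslant j\leqslant m)\rangle .$$
The group $P_\infty$ is the lamplighter group $\Z/3\wr\Z$. For finite $m$, the group $P_m$ is an HNN-extension of $(\Z/3)^{m+1}$, and hence is virtually free. In $P_m\ast\langle x\rangle$, put
$$\beta_i=t^{-2i}at^{i}\quad(1\leqslant i\leqslant 7),\qquad \beta_8=1,\qquad \beta_9=t,\qquad x_i=\beta_ix\beta_i^{-1},$$
and define
\begin{align}
R&=(x_1x_2^{-1}x_3x_4^{-1}x_5x_6^{-1}x_7)\,(x_1^{-1}x_2x_3^{-1}x_4x_5^{-1}x_6x_7^{-1})\,x_8x_9^{-1},\label{eq.R}\\
g&=axa^{-1}x.\notag
\end{align}
The groups studied in this paper are
$$G_m=(P_m\ast\langle x\rangle)/\nc{R},\qquad G_{m,n}=G_m/\nc{g^n}.$$

\begin{theorem}\label{thm.counter}
The group $G_\infty$ is hyperbolic relative to $P_\infty$ and is locally relatively quasiconvex, and $g$ is loxodromic. For every $n\geqslant4$, the quotient $G_\infty/\nc{g^n}$ is hyperbolic relative to $P_\infty$ and is not locally relatively quasiconvex.
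\end{theorem}

The failure can be stated without reference to a peripheral structure.

\begin{corollary}\label{cor.distortion}
Every finitely generated subgroup of $G_\infty$ is undistorted. For every $n\geqslant 4$, the group $G_\infty/\nc{g^n}$ has a distorted finitely generated subgroup.
\end{corollary}

\begin{remark}
The group $G_\infty$ is generated by three elements. It retracts onto $P_\infty$, so it is not finitely presented.
\end{remark}

\paragraph{2.2 Hyperbolic groups.}
The bound on the exponent in Theorem \ref{thm.MW} does not depend on the factors. The next result shows that this uniformity is lost once a single further relator is present, even when the groups involved are hyperbolic. The words $R$ and $g$ do not depend on $m$.

\begin{theorem}\label{thm.hyp}
For every finite $m$, the group $G_m$ is hyperbolic and locally quasiconvex. If
$$4\leqslant n\leqslant \frac{3^m}{2(m+1)^2},$$
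then $G_m/\nc{g^n}$ is hyperbolic and is not locally quasiconvex.
\end{theorem}

\paragraph{2.3 Organization of the paper.}
Section \ref{sec.prelim} recalls relative quasiconvexity and disc diagrams. Section \ref{sec.complex} constructs the complexes on which our groups act and studies their vertex links.

Section \ref{sec.main} states the main theorem and proves its first half. As in \cite{McW05,MW11a}, we enlarge a core of a subgroup by attaching missing $2$-cells. In those papers a perimeter decreases at each step. No such decrease is available here, because our complex has one orbit of edges and one orbit of $2$-cells. We instead bound the number of vertices by an Euler characteristic count in the spirit of \cite{FH,Wis04}, and then bound the number of edges by an isoperimetric inequality for Schreier graphs of $P_m$.

Section \ref{sec.quotient} finds the bad subgroups of the quotients. It uses a height function, as in \cite{BNS,Bro,BB}. The idea of perturbing a character in a finite cover is familiar from virtual fibering; see \cite{Ago,Kie}.

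\section{Preliminaries}\label{sec.prelim}

\subsection{Relative quasiconvexity}
A graph is \textit{fine} if each edge lies in only finitely many circuits of each length. Let $G$ be a finitely generated group with a finitely generated subgroup $P$. A \textit{$(G,P)$-graph} is a connected, fine, hyperbolic graph on which $G$ acts with finitely many orbits of edges and finite edge stabilizers, such that the infinite vertex stabilizers are exactly the conjugates of $P$. The group $G$ is \textit{hyperbolic relative to} $P$ if such a graph exists \cite{Bow}.

\begin{definition}\label{def.qc}
A subgroup $H\leqslant G$ is \textit{relatively quasiconvex} if some $(G,P)$-graph has a non-trivial, connected, quasi-isometrically embedded, $H$-invariant subgraph with finitely many $H$-orbits of edges.
\end{definition}

By \cite{MW11b}, this agrees with the definitions in \cite{Osi06,Hru}. We use the following known facts.

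\begin{theorem}\label{thm.facts}
Let $G$ be finitely generated and hyperbolic relative to $P$, and let $H\leqslant G$ be finitely generated.
\begin{enumerate}
\item[(a)] If $H$ is relatively quasiconvex, then its intersection with each conjugate of $P$ is finitely generated \textup{(\cite[Theorem 9.1]{Hru} and \cite[Proposition 2.29]{Osi06})}.
\item[(b)] If $H$ is relatively quasiconvex and every finitely generated subgroup of $P$ is undistorted in $P$, then $H$ is undistorted in $G$ \textup{\cite[Theorem 1.4]{Hru}}.
\item[(c)] If $H$ is undistorted, then it is relatively quasiconvex \textup{\cite[Theorem 1.5]{Hru}}.
\item[(d)] If $P$ is hyperbolic, then so is $G$ \textup{\cite[Corollary 2.41]{Osi06}}.
\end{enumerate}
\end{theorem}

Every finitely generated subgroup of $P_m$ is undistorted in $P_m$. For finite $m$ this holds because $P_m$ is virtually free. For $m=\infty$ it is a theorem of Davis and Olshanskii, valid for the wreath product of any finite abelian group with $\Z$ \cite{DO}.

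\subsection{Disc diagrams}
In this subsection, $X$ is a simply connected polygonal $2$-complex in which every $2$-cell has at least $7$ sides and every vertex link is a graph without loops or multiple edges. A reduced disc diagram $D\to X$ then has no interior vertex of valence $2$. So its pieces are single edges and it satisfies the condition $C(7)$.

A \textit{spur} of $D$ is a vertex of valence $1$. A \textit{shell} is a $2$-cell whose boundary is the concatenation of a subpath of $\partial D$, called its \textit{outer path}, and at most three interior edges. A \textit{ladder} is a linear chain of $2$-cells and edges in which only consecutive members meet.

\begin{theorem}[{\cite[Theorem 9.4]{McW02}}]\label{thm.ladder}
For a reduced disc diagram $D\to X$, one of the following holds.
\begin{enumerate}
\item[(a)] $D$ is a single vertex or a single $2$-cell.
\item[(b)] $D$ is a ladder, with a spur or a shell at each end.
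\item[(c)] $D$ has at least three spurs or shells.
\end{enumerate}
\end{theorem}

The next two lemmas are standard consequences; compare \cite{MW11a}.

\begin{lemma}\label{lem.fine}
Suppose that the $2$-cells of $X$ have a bounded number of sides and that each edge lies in finitely many $2$-cells. Then $X^{(1)}$ is hyperbolic and fine.
\end{lemma}

\begin{proof}
Removing a spur or a shell shortens the boundary of a diagram. So Theorem \ref{thm.ladder} shows that a closed path of length $l$ bounds a diagram with at most $l$ two-cells. This linear isoperimetric inequality gives hyperbolicity. A diagram bounded by a circuit is a topological disc, so any two of its $2$-cells are joined by a chain of $2$-cells sharing edges. Hence only finitely many circuits of length $l$ contain a given edge.
\end{proof}

\begin{lemma}\label{lem.qg}
Suppose that every $2$-cell of $X$ has $16$ sides. Let $\sigma$ be an edge path without backtracking that joins distinct vertices $u,v$ and does not run along $13$ consecutive edges of the boundary of any $2$-cell. Then $|\sigma|\leqslant 13\,d_X(u,v)$.
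\end{lemma}

\begin{proof}
Let $\gamma$ be a geodesic of $X^{(1)}$ from $u$ to $v$, and let $D$ be a reduced diagram with boundary $\sigma\gamma^{-1}$. Neither $\sigma$ nor $\gamma$ backtracks or contains the outer path of a shell. So each spur is one of the two endpoints of $\sigma$, and the outer path of each shell has one of these endpoints in its interior. This excludes case (c) of Theorem \ref{thm.ladder}.

In the remaining cases, $D$ is a single $2$-cell or a ladder whose two sides are $\sigma$ and $\gamma$. Each $2$-cell has at most $2$ interior edges and at most $12$ edges on $\sigma$, so it has an edge on $\gamma$. Thus there are at most $|\gamma|$ two-cells. Every edge of $\sigma$ lies on a $2$-cell or on $\gamma$, and the inequality follows.
\end{proof}

\section{Construction of the complexes}\label{sec.complex}
Fix $m$, and write $P=P_m$ and $\Phi=P\ast\langle x\rangle$. The \textit{degree} of an element of $P$ is its exponent sum in $t$.

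We identify the degree zero subgroup $A$ of $P_\infty$ with $\F[\tau^{\pm1}]$ by $a_j\mapsto\tau^j$. The group $P_\infty$ acts on the field $\F(\tau)$ by $t(z)=\tau z$ and $a(z)=z+1$. An element of non-zero degree has exactly one fixed point, which it shares with all of its non-trivial powers.

\subsection{The relator}
The element $R$ is conjugate to a product $\prod_{s=1}^8xc_s^-x^{-1}c_s^+$ with $c_s^{\pm}\in P$. By \eqref{eq.R}, the lists $C^\pm=(c_1^\pm,\dots,c_8^\pm)$ consist of the elements $\beta_i^{-1}\beta_j$ for the following pairs $(i,j)$:
\begin{align*}
C^-&:\quad (1,2),\ (3,4),\ (5,6),\ (7,1),\ (2,3),\ (4,5),\ (6,7),\ (8,9);\\
C^+&:\quad (2,3),\ (4,5),\ (6,7),\ (1,2),\ (3,4),\ (5,6),\ (7,8),\ (9,1).
\end{align*}

\begin{lemma}\label{lem.constants}
In each of the lists $C^-$ and $C^+$, all entries have infinite order, and different entries generate cyclic subgroups with trivial intersection.
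\end{lemma}

\begin{proof}
All entries have non-zero degree, so it suffices to show that, within each list, their images in $P_\infty$ have different fixed points. For $i\leqslant7$ we have $\beta_i(z)=\tau^{-i}z+\tau^{-2i}$. The fixed point of $\beta_i^{-1}\beta_j$ solves $\beta_i(z)=\beta_j(z)$. For $i,j\leqslant 7$ it is $-(\tau^{-i}+\tau^{-j})$, which determines $\{i,j\}$. For the pairs $(8,9)$, $(7,8)$ and $(9,1)$, it is respectively
$$0,\qquad \frac{\tau^{-7}}{\tau^7-1},\qquad \frac{\tau^{-1}}{\tau^2-1}.$$
The last two are distinct and are not Laurent polynomials.
\end{proof}

Let $T$ be the Bass--Serre tree of $\Phi$, regarded as an HNN-extension of $P$ over the trivial subgroup. Its vertex set is $\Phi/P$, and its edges form one free orbit $\Phi e$, where $e$ runs from $P$ to $xP$. The half-edges at the vertex $P$ are the initial halves of the edges $pe$ and the terminal halves of the edges $px^{-1}e$, for $p\in P$. We denote them by $(p,+)$ and $(p,-)$ respectively.

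A \textit{relator line} is a translate of the axis of $R$. The turns taken by relator lines at the vertex $P$ are the pairs $\{(p,\pm),(pc^\pm_s,\pm)\}$. They are the edges of the graph
$$\Lk=\mathrm{Cay}(P,C^-)\sqcup\mathrm{Cay}(P,C^+).$$
By Lemma \ref{lem.constants}, $\Lk$ is a $16$-regular graph without loops or multiple edges, and $P$ acts on it without inversions. This has three consequences.
\begin{enumerate}
\item[(L1)] Two distinct relator lines share at most one edge.
\item[(L2)] Every edge of $T$ lies on exactly $16$ relator lines.
\item[(L3)] The stabilizer of a relator line $\ell$ is generated by a conjugate $r_\ell$ of $R$, which translates $\ell$ by $16$ edges.
\end{enumerate}

Let $N=\nc{R}\lhd\Phi$. Killing $x$ defines a retraction $\Phi\to P$, which kills both $R$ and $g$. Hence $N$ acts freely on $T$, and there is an induced retraction $\rho\colon G_m\to P$. Let $X$ be obtained from the graph $N\backslash T$ by attaching one $16$-gon along $\langle r_\ell\rangle\backslash\ell$ for each $N$-orbit of relator lines $\ell$.

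\begin{proposition}\label{prop.relhyp}
The complex $X$ is simply connected, its vertex links are isomorphic to $\Lk$, and $X^{(1)}$ is a $(G_m,P)$-graph. The element $g$ is loxodromic in $G_m$. For $n\geqslant 4$, the group $G_{m,n}$ is hyperbolic relative to $P$.
\end{proposition}

\begin{proof}
The fundamental group of $N\backslash T$ is $N$, which is generated by the elements $r_\ell$. So $X$ is simply connected. Its links are copies of $\Lk$ because $N$ acts freely on $T$. The group $G_m$ acts freely and transitively on the edges of $X$, with vertex stabilizers the conjugates of $P$. By Lemma \ref{lem.fine}, $X^{(1)}$ is a $(G_m,P)$-graph.

The exponent sum in $x$ defines a homomorphism $G_m\to\Z$ that kills $P$ and sends $g$ to $2$. Therefore $g$ is loxodromic, and $g$ has order exactly $n$ in $G_{m,n}$.

For $G_{m,n}$, repeat the construction with $\nc{R,g^n}$ in place of $N$, attaching also a $2n$-gon for each orbit of translates of the axis of $g$. This axis has stabilizer $\langle g\rangle$. The new turns join $(p,-)$ to $(pa,+)$ and to $(pa^{-1},+)$. So the links still have no loops or multiple edges, and Lemma \ref{lem.fine} applies because $2n\geqslant 8$.
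\end{proof}

\subsection{Isoperimetry in the links}
For a subgroup $S\leqslant P$ and a finite set $Q$ of vertices of $S\backslash\Lk$, let $\partial Q$ be the number of oriented edges leading from $Q$ to its complement. If $Q$ lies in the part $S\backslash\mathrm{Cay}(P,C^\pm)$ and $w$ is a word of length $l$ in the entries of $C^\pm$ and their inverses, then considering the first exit from $Q$ gives
\begin{equation}\label{eq.exit}
|\{q\in Q: qw\notin Q\}|\leqslant l\cdot\partial Q .
\end{equation}

\begin{lemma}\label{lem.42}
If $Q$ is a finite set of at least three vertices of $\Lk$, then $\partial Q\geqslant42$.
\end{lemma}

\begin{proof}
Each vertex $(p,\pm)$ lies on eight bi-infinite lines of $\Lk$, one for each coset $p\langle c_s^\pm\rangle$. Distinct lines have no common edge. By Lemma \ref{lem.constants}, two distinct vertices lie on at most one common line. So at least $3\cdot8-3=21$ lines meet $Q$, and each contributes at least $2$ to $\partial Q$.
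\end{proof}

If $m=\infty$, let $P^0=P$. If $m$ is finite, let $P^0$ be a free normal subgroup of finite index in $P$. For a finitely generated group $S$, write $d(S)=\dim H_1(S;\F)$.

\begin{lemma}\label{lem.chains}
Every non-trivial finitely generated subgroup $S\leqslant P^0$ has $d(S)\geqslant1$. Every ascending chain of finitely generated subgroups of $P^0$ on which $d$ is bounded stabilizes.
\end{lemma}

\begin{proof}
For finite $m$, the number $d(S)$ is the rank of the free group $S$, and the second claim is Takahasi's theorem \cite{Tak}.

Let $m=\infty$. If $S\leqslant A$, then $|S|=3^{d(S)}$. Otherwise $S$ maps onto $\Z$. This proves the first claim, and the second for chains inside $A$. In any other chain, the set of degrees eventually equals $h\Z$ for a fixed $h\geqslant1$. From then on, the intersections with $A$ form an ascending chain of submodules of the Noetherian $\F[\tau^{\pm h}]$-module $A$, and so they stabilize.
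\end{proof}

\begin{lemma}\label{lem.isop}
Let $S\leqslant P^0$ be finitely generated.
\begin{enumerate}
\item[(a)] For each $D$, the finite sets $Q$ of vertices of $S\backslash\Lk$ with $\partial Q\leqslant D$ have bounded cardinality.
\item[(b)] If there is a non-empty finite set $Q$ with $\partial Q=0$, then $d(S)\geqslant2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $Q$ is non-empty and lies in $S\backslash\mathrm{Cay}(P,C)$, where $C$ is $C^-$ or $C^+$. We regard $Q$ as a subset of $S\backslash P$.

\textit{Case 1: $m$ is finite.} By Lemma \ref{lem.constants}, suitable powers of two entries of $C$ form a basis of a free subgroup $F\leqslant P^0$ of rank $2$. As a $P^0$-set, $S\backslash P$ is a finite union of coset spaces of finitely generated subgroups. The fiber product of Stallings core graphs \cite{Sta} therefore shows that the Schreier graph of $F$ on $S\backslash P$ has finite total first Betti number, say $b$.

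The set $Q$ spans at most $|Q|+b$ edges of this $4$-regular graph, so at least $2|Q|-2b$ oriented edges leave $Q$. By \eqref{eq.exit}, the number of such edges is at most a constant multiple of $\partial Q$. This proves (a). If $\partial Q=0$, then $F$ has a finite orbit on $S\backslash P$. In that case the free group $S$ is not cyclic, which proves (b).

\textit{Case 2: $m=\infty$ and $S$ has finite index.} Part (a) is clear. We have $S=M\rtimes\langle s\rangle$, where $s$ has degree $h\geqslant 1$ and $M=S\cap A$ is a non-zero free $\F[\tau^{\pm h}]$-module. Thus $H_1(S;\F)\cong\F\oplus M/(\tau^h-1)M$ has dimension at least $2$.

\textit{Case 3: $m=\infty$ and $S$ has infinite index.} We use the averaging argument of \cite{CS}. The list $C$ contains the two distinct elements $c=\beta_1^{-1}\beta_2$ and $c'=\beta_2^{-1}\beta_3$ of degree $-1$. So $b=cc'^{-1}$ is a non-trivial element of $A$. Let $B_k\leqslant A$ be generated by the elements $c^jbc^{-j}=\tau^{-j}b$ for $0\leqslant j<k$. Then $|B_k|=3^k$, and every element of $B_k$ has length at most $4k$ with respect to $C$.

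We claim that the $B_k$-orbits in $S\backslash P$ grow exponentially in $k$, uniformly over all orbits. If $S\leqslant A$, then $S$ is finite and each orbit has at least $3^k/|S|$ points.

Otherwise, let $h\Z$ be the set of degrees of $S$, with $h\geqslant1$. The stabilizer in $A$ of a point of $S\backslash P$ is an $\F[\tau^{\pm h}]$-submodule $M$ of infinite index. The ideal of $A$ generated by $b$ has finite index in $A$, so its image in $A/M$ is infinite. This ideal is generated over $\F[\tau^{\pm h}]$ by the elements $\tau^{-j}b$ with $0\leqslant j<h$. Since finitely generated torsion modules over $\F[\tau^{\pm h}]$ are finite, one of these generators is not torsion in $A/M$. Its multiples by the powers of $\tau^{-h}$ are linearly independent over $\F$ modulo $M$. Hence the orbit has at least $3^{\lfloor k/h\rfloor}$ points, and the claim follows.

So there is a constant $\kappa$, depending only on $S$, and an integer $k\leqslant\kappa(1+\log|Q|)$ such that every $B_k$-orbit has at least $2|Q|$ points. For each $q\in Q$, at least half of the elements of $B_k$ move $q$ out of $Q$. Hence some element of $B_k$ moves at least half of $Q$ out of $Q$. By \eqref{eq.exit},
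$$|Q|\leqslant 8\kappa(1+\log|Q|)\,\partial Q .$$
This proves (a), and shows that $\partial Q=0$ does not occur in this case.
\end{proof}

\section{Main theorem and its proof}\label{sec.main}
Let $G_m^0=\rho^{-1}(P^0)$. This subgroup has finite index in $G_m$, and it equals $G_m$ when $m=\infty$. All results of Section 2 follow from the next theorem.

\begin{theorem}\label{thm.main}
Let $m\in\{1,2,\dots\}\cup\{\infty\}$.
\begin{enumerate}
\item[(a)] Every finitely generated subgroup of $G_m^0$ is relatively quasiconvex in $G_m$.
\item[(b)] Let $n\geqslant4$, and suppose that $3^k\geqslant 2n(k+1)^2$ for some positive integer $k\leqslant m$. Then $G_{m,n}$ has a finitely generated subgroup $H$ such that $H\cap P_m$ is not finitely generated.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorems \ref{thm.counter} and \ref{thm.hyp} and of Corollary \ref{cor.distortion}]
The claims about relative hyperbolicity and about $g$ are Proposition \ref{prop.relhyp}. For finite $m$, the groups $G_m$ and $G_{m,n}$ are hyperbolic by Theorem \ref{thm.facts}(d).

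Part (a) says that $G_\infty$ is locally relatively quasiconvex. For every $m$, part (a) and Theorem \ref{thm.facts}(b) show that finitely generated subgroups of $G_m^0$ are undistorted in $G_m$. As $G_m^0$ has finite index, all finitely generated subgroups of $G_m$ are undistorted. For finite $m$, this means that they are quasiconvex.

The hypothesis of (b) holds for all $n\geqslant 4$ if $m=\infty$. It holds with $k=m$ in the range of Theorem \ref{thm.hyp}. The subgroup $H$ is not relatively quasiconvex, by Theorem \ref{thm.facts}(a). So it is distorted, by Theorem \ref{thm.facts}(c). For finite $m$, it is therefore not quasiconvex.
\end{proof}

The rest of this section proves Theorem \ref{thm.main}(a). Part (b) is proved in Section \ref{sec.quotient}.

Let $H\leqslant G_m^0$ be generated by $r$ elements. Lift them to $\Phi$ and let $K_0$ be the subgroup generated by the lifts. Choose a $K_0$-invariant subtree $Y_0\subset T$ with at least one edge and finitely many orbits of edges. Let $\R_0=\emptyset$, and fix an enumeration of the relator lines.

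\begin{construction}\label{con}
Suppose that $(K_i,Y_i,\R_i)$ has been defined. Call a relator line $\ell$ \textit{eligible} if $\ell\notin\R_i$ and $\ell\cap Y_i$ contains at least $13$ edges. If no line is eligible, leave the triple unchanged. Otherwise, \textit{adjoin} the first eligible line $\ell$ by setting
$$K_{i+1}=\langle K_i,r_\ell\rangle,\qquad Y_{i+1}=K_{i+1}(Y_i\cup\ell),\qquad \R_{i+1}=K_{i+1}(\R_i\cup\{\ell\}).$$
Let $K$, $Y$ and $\R$ be the unions of these ascending sequences.
\end{construction}

Each $K_i$ is finitely generated and maps onto $H$. Each $Y_i$ is a $K_i$-invariant subtree with finitely many orbits of edges. It is connected because $r_\ell$ preserves $\ell$, and it is the union of $K_iY_0$ and the lines in $\R_i$. An eligible line stays eligible until it enters some $\R_j$. Therefore:
\begin{enumerate}
\item[($\ast$)] If a relator line $\ell$ shares at least $13$ edges with $Y$, then $\ell\in\R$ and $r_\ell\in K$.
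\end{enumerate}

We will show that $K\backslash Y$ is finite. In the next three lemmas $i$ is fixed, and sums over $v$ run over the $K_i$-orbits of vertices of $Y_i$.

Let $v=\varphi P$ be a vertex of $Y_i$. Its stabilizer in $K_i$ is $\varphi S_i(v)\varphi^{-1}$ for a subgroup $S_i(v)\leqslant P^0$. The orbits of half-edges of $Y_i$ at $v$ form a finite set $Q_i(v)$ of vertices of $S_i(v)\backslash\Lk$. Since $K_i$ acts on $Y_i$ with trivial edge stabilizers, it is the free product of a free group and one vertex stabilizer from each orbit. In particular $S_i(v)$ is finitely generated, and we put $d_i(v)=d(S_i(v))$.

\begin{definition}
The \textit{deficit} $\delta_i(v)$ is the number of orbits, under the stabilizer of $v$ in $K_i$, of pairs $(\eta,\ell)$, where $\eta$ is a half-edge of $Y_i$ at $v$ and $\ell\notin\R_i$ is a relator line containing $\eta$.
\end{definition}

A line that leaves $Y_i$ at $v$ does not belong to $\R_i$. Hence
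\begin{equation}\label{eq.boundary}
\partial Q_i(v)\leqslant\delta_i(v).
\end{equation}

\begin{lemma}\label{lem.euler}
$\displaystyle\sum_v\Big(d_i(v)-1+\frac{\delta_i(v)}{32}\Big)\leqslant r-1.$
\end{lemma}

\begin{proof}
Let $V$, $E$ and $F$ be the numbers of $K_i$-orbits of vertices of $Y_i$, edges of $Y_i$ and lines in $\R_i$. By (L2), there are $16E$ orbits of pairs consisting of an edge of $Y_i$ and a relator line containing it. By (L3), the line belongs to $\R_i$ in exactly $16F$ of them. Each edge has two halves, so $\sum_v\delta_i(v)=32(E-F)$.

The free product decomposition of $K_i$ gives
$$d(K_i)=1-V+E+\sum_vd_i(v).$$
On the other hand, $K_i$ is generated by $K_0$ and the elements $r_\ell$ with $\ell\in\R_i$. Lines in the same orbit give conjugate elements of $K_i$, so $d(K_i)\leqslant r+F$. Combining the three relations proves the lemma.
\end{proof}

Call a vertex of $Y_i$ \textit{thin} if it does not lie in $K_iY_0$, has trivial stabilizer in $K_i$, and has valence $2$ in $Y_i$. By (L1), a thin vertex lies on exactly one line of $\R_i$. Its deficit is therefore $30$, and it contributes $-1/16$ to the sum in Lemma \ref{lem.euler}.

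\begin{lemma}\label{lem.thin}
The number of orbits of thin vertices is at most $\frac1{15}\sum\delta_i(v)$, where the sum is over the orbits of vertices that are not thin.
\end{lemma}

\begin{proof}
We first show that no line $\ell\in\R_i$ contains three consecutive thin vertices. After translating by an element of $K_i$, we may assume that $\ell$ was adjoined to $(K_j,Y_j,\R_j)$ for some $j<i$. Then $\ell\notin\R_j$, and $14$ consecutive vertices of $\ell$ lie in $Y_j$. Each of them lies in $K_jY_0$ or on a line of $\R_j$, which is a second line of $\R_i$ through that vertex. So none of them is thin. Thinness is invariant under $r_\ell$, which translates $\ell$ by $16$, and the claim follows.

Thus every thin vertex $u$ is joined by an edge of $Y_i$ to a vertex $v$ that is not thin. Every line of $\R_i$ containing this edge passes through $u$, so there is exactly one such line. By (L2), the half of this edge at $v$ contributes $15$ to $\delta_i(v)$. Different orbits of thin vertices give different orbits of half-edges.
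\end{proof}

\begin{lemma}\label{lem.bounded}
There is a constant $B$, independent of $i$, such that $K_i\backslash Y_i$ has at most $B$ vertices, and $d_i(v)\leqslant B$ and $\delta_i(v)\leqslant B$ for every vertex $v$ of $Y_i$.
\end{lemma}

\begin{proof}
Put $\theta=\frac1{32}-\frac1{16\cdot15}=\frac{13}{480}$. Lemmas \ref{lem.euler} and \ref{lem.thin} give
\begin{equation}\label{eq.main}
\sum_{v\text{ not thin}}\big(d_i(v)-1+\theta\,\delta_i(v)\big)\leqslant r-1 .
\end{equation}
Let $V_0$ be the number of vertices of $K_0\backslash Y_0$. At most $V_0$ terms of \eqref{eq.main} come from vertices of $K_iY_0$, and each of them is at least $-1$. We check that every other term is at least $\theta$.

\textit{Case 1: $S_i(v)$ is trivial.} The vertex $v$ lies on a line of $\R_i$ and is not thin, so its valence is at least $3$. By Lemma \ref{lem.42} and \eqref{eq.boundary}, the term is at least $42\theta-1=\frac{66}{480}>\theta$.

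\textit{Case 2: $S_i(v)$ is non-trivial and $\delta_i(v)\geqslant1$.} Then $d_i(v)\geqslant1$ by Lemma \ref{lem.chains}, so the term is at least $\theta$.

\textit{Case 3: $S_i(v)$ is non-trivial and $\delta_i(v)=0$.} Then $d_i(v)\geqslant2$ by Lemma \ref{lem.isop}(b) and \eqref{eq.boundary}, so the term is at least $1$.

It follows that \eqref{eq.main} has at most $V_0+(r+V_0)/\theta$ terms, each at most $r+V_0$. This bounds $d_i(v)$ and $\delta_i(v)$ at the vertices that are not thin. Lemma \ref{lem.thin} then bounds the number of orbits of thin vertices, at which $d_i(v)=0$ and $\delta_i(v)=30$.
\end{proof}

\begin{proposition}\label{prop.cocompact}
The graph $K\backslash Y$ is finite.
\end{proposition}

\begin{proof}
Any finite set of vertices of $Y$ in distinct $K$-orbits lies in some $Y_i$, in distinct $K_i$-orbits. So $K\backslash Y$ has at most $B$ vertices.

Fix a vertex $v=\varphi P$ of $Y$. The groups $S_i(v)$ form an ascending chain on which $d$ is bounded. By Lemma \ref{lem.chains}, they equal a fixed finitely generated group $S$ for all large $i$. From then on, the sets $Q_i(v)$ form an ascending chain of finite sets of vertices of $S\backslash\Lk$, with $\partial Q_i(v)\leqslant B$. By Lemma \ref{lem.isop}(a), this chain stabilizes. Hence the image of $v$ has finite valence in $K\backslash Y$.
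\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}(a)]
Let $\overline Y$ be the image of $Y$ in $X^{(1)}$. It is connected and $H$-invariant, and it has finitely many $H$-orbits of edges by Proposition \ref{prop.cocompact}. It remains to show that $\overline Y$ is quasi-isometrically embedded.

Let $\bar u,\bar v$ be distinct vertices of $\overline Y$. Choose lifts $u,v\in Y$ at minimal distance in $T$. Suppose that the segment $[u,v]\subset Y$ contains $13$ consecutive edges of a relator line $\ell$. By ($\ast$), $r_\ell\in K\cap N$, so both $r_\ell v$ and $r_\ell^{-1}v$ are lifts of $\bar v$ in $Y$. One of them is at distance at most $d_T(u,v)-13+3$ from $u$, which contradicts minimality.

Since $T\to X^{(1)}$ is a covering map, the image of $[u,v]$ is thus a path in $\overline Y$ that satisfies the hypotheses of Lemma \ref{lem.qg}. Therefore $d_{\overline Y}(\bar u,\bar v)\leqslant13\,d_X(\bar u,\bar v)$, and $H$ is relatively quasiconvex by Definition \ref{def.qc}.
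\end{proof}

\section{Subgroups of the quotients}\label{sec.quotient}
This section proves Theorem \ref{thm.main}(b). Fix $n\geqslant 4$ and $k\leqslant m$ with $3^k\geqslant2n(k+1)^2$.

Let $W$ be the $\F$-vector space with basis $\{e_j\}_{j\in\Z/k}$, and let $U=\{0\}\cup\{e_j\}_{j\in\Z/k}$. A translate of $U$ meets at most $(k+1)^2$ translates of $U$. We can therefore choose pairwise disjoint translates
$$U_s=\alpha_s+U,\qquad s\in\Z/2n .$$
Define $f\colon W\times\Z/2n\to\Z$ by
$$f(\alpha,i)=\begin{cases}-1&\text{if }\alpha\in U_s\text{ and }i\in\{s,s+1\}\text{ for some }s,\\ \phantom{-}1&\text{if }\alpha\in U_s\text{ and }i\in\{s-2,s-1\}\text{ for some }s,\\ \phantom{-}0&\text{otherwise.}\end{cases}$$
For every $\alpha\in W$, we have
\begin{equation}\label{eq.parity}
\sum_{i\text{ even}}f(\alpha,i)=\sum_{i\text{ odd}}f(\alpha,i)=0 .
\end{equation}

Let $\Omega=W\times\Z/k\times\Z/2n\times\Z$. We call the last coordinate the \textit{height}. Let $a$, $t$ and $x$ act on $\Omega$ on the right by
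\begin{align*}
(\alpha,j,i,z)\cdot a&=(\alpha+e_j,\ j,\ i,\ z),\\
(\alpha,j,i,z)\cdot t&=(\alpha,\ j+1,\ i,\ z+16),\\
(\alpha,j,i,z)\cdot x&=(\alpha,\ j,\ i+1,\ z+f(\alpha,i)).
\end{align*}

\begin{lemma}\label{lem.action}
These formulas define an action of $G_{m,n}$ on $\Omega$, which commutes with translations of the height.
\end{lemma}

\begin{proof}
The element $a_l$ adds $e_{j+l}$ to $\alpha$ and changes nothing else. So the relators of $P_m$ act trivially.

Fix $\omega=(\alpha,j,i,z)$, and let $\gamma_s$ be the first coordinate of $\omega\beta_s$. It depends only on $\alpha$, $j$ and $s$. For every $z'$, the element $x_s=\beta_sx\beta_s^{-1}$ sends $(\alpha,j,i,z')$ to $(\alpha,j,i+1,z'+f(\gamma_s,i))$. The exponents in \eqref{eq.R} alternate, so $R$ fixes the first three coordinates of $\omega$. Each of $x_1,\dots,x_7$ occurs once with each sign, so $R$ changes the height by $f(\gamma_8,i)-f(\gamma_9,i)$. This is zero, because $\gamma_8=\gamma_9=\alpha$.

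Finally, $g^n$ fixes the first three coordinates of $\omega$ and changes the height by
$$\sum_{l=0}^{n-1}\big(f(\alpha+e_j,i+2l)+f(\alpha,i+2l+1)\big),$$
which is zero by \eqref{eq.parity}.
\end{proof}

Let $\Gamma$ be the Schreier graph of this action with respect to $\{a,t,x\}$. Call the edges labeled by $a$ or $x$ \textit{horizontal}. The \textit{height} of an edge is the larger of the heights of its endpoints. Two paths in $\Gamma$ are \textit{equivalent} if they have the same initial vertex and their labels represent the same element of $G_{m,n}$.

\begin{lemma}\label{lem.push}
There is a constant $D\geqslant 0$ with the following property. Every horizontal edge of height $z$ is equivalent to a path whose horizontal edges have height less than $z$ and whose vertices have height at least $z-D$.
\end{lemma}

\begin{proof}
There are finitely many edges up to translation of the height. So the constant $D$ exists as soon as each horizontal edge is equivalent to some path with lower horizontal edges.

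\textit{Case 1: the edge is labeled by $x$.} Write $R=wx_9^{-1}$. Since $x_9=txt^{-1}$, we have $x=t^{-1}wt$ in $G_{m,n}$. Spell out $w$ using $\beta_i=t^{-2i}at^i$ and $\beta_8=1$. Every prefix of $w$ has non-positive exponent sum in $t$. The word $w$ has $15$ letters $x^{\pm1}$, each of which changes the height by at most $1$. Hence every horizontal edge of the path labeled by $t^{-1}wt$ has height at most $z-16+15<z$.

\textit{Case 2: the edge is labeled by $a$ and starts at $(\alpha_i,j,i,z)$.} Consider the closed path labeled by $g^n=(axa^{-1}x)^n$ that begins with this edge. The first coordinates of its vertices are $\alpha_i$ and $\alpha_i+e_j$, both of which lie in $U_i$. So the heights reached after its successive $x$-edges are
$$z-1,\ z-2,\ \dots,\ z-2,\ z-1,\ z .$$
Thus all the other $a$-edges of this path have height less than $z$, and its $x$-edges have height at most $z$. As $g^n=1$, the given edge is equivalent to the rest of the closed path, traversed backwards. Now apply Case 1 to each $x$-edge of that path.

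\textit{Case 3: the edge is labeled by $a$ and starts at an arbitrary vertex $(\alpha,j,i,z)$.} The elements $a_{-1},\dots,a_{-k}$ add $e_{j-1},\dots,e_{j-k}$ to the first coordinate, and these vectors span $W$. So some product $b$ of these elements moves $(\alpha,j,i,z)$ to $(\alpha_i,j,i,z)$. Since $k\leqslant m$, the element $b$ commutes with $a$ in $P_m$. The given edge is therefore equivalent to the path labeled by $bab^{-1}$, where each $a_{-l}$ is spelled as $t^{-l}at^l$. The horizontal edges coming from $b^{\pm1}$ have height at most $z-16$, and Case 2 applies to the middle edge.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}(b)]
Let $o=(0,0,0,0)\in\Omega$. Let $\Gamma_0$ be the finite subgraph of $\Gamma$ spanned by the vertices with height in $[-D,0]$. The labels of closed paths in $\Gamma_0$ based at $o$ form a finitely generated subgroup $H\leqslant G_{m,n}$.

We claim that $H$ contains the label of every closed path at $o$ whose vertices have height at least $-D$. If such a path has horizontal edges of positive height, replace all those of maximal height using Lemma \ref{lem.push}. This lowers the maximal height of a horizontal edge and keeps all vertices at height at least $-D$. After finitely many rounds, every horizontal edge has height at most $0$. Now remove all backtracking along $t$-edges. The height is monotone along each remaining maximal subpath of $t$-edges, and each end of such a subpath is $o$ or lies on a horizontal edge. So the resulting path lies in $\Gamma_0$, which proves the claim.

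For every $l\geqslant0$, the word $t^lat^ka^{-1}t^{-l-k}$ labels a closed path at $o$ whose vertices have non-negative height. Hence
$$a_la_{l+k}^{-1}\in H\cap P_m\qquad\text{for all }l\geqslant0 .$$
In particular, the image of $H\cap P_m$ in $P_\infty$ is infinite.

On the other hand, $H$ fixes $o$, while an element of $P_m$ of degree $h$ changes the height by $16h$. So the image of $H\cap P_m$ in $P_\infty$ lies in the locally finite group $A$. An infinite subgroup of $A$ is not finitely generated, and therefore neither is $H\cap P_m$.
\end{proof}

\end{document}
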